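# Energy and Laplacian in harmonic coordinates from one Riemann-sum lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Teplyaev proved that, in harmonic coordinates on a finitely ramified fractal, the energy of a smooth function is $\int\langle\nabla f,Z\nabla f\rangle\,d\nu$ and its energy-measure Laplacian is $\operatorname{Tr}(ZD^2f)$. We give a short, self-contained proof. Both formulas come from inserting Taylor's formula into one lemma about sums over the edges of the approximating graphs. We also prove the accompanying statements on weak gradients and density, under the standing assumptions of the original paper. A separate example shows that one of those assumptions, claimed there to be redundant, is needed for density.

## 1. Setting and statement

We use the setting of [T], and the numbering of its arXiv version.

**Cells.** $F$ is a compact metric space. For each $n\ge0$ it is a finite union of compact connected *$n$-cells* $F_\alpha$, $\alpha\in\mathcal A_n$. Each cell has a finite boundary $V_\alpha\subset F_\alpha$ with at least two points. The only $0$-cell is $F$, with boundary $V_0$. Moreover:

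- each $n$-cell is a union of smaller $(n+1)$-cells, its children, whose boundaries cover its own;
- distinct $n$-cells satisfy $F_\alpha\cap F_\beta=V_\alpha\cap V_\beta$;
- every infinite strictly decreasing chain of cells shrinks to a point.

By König's lemma and the last condition, the largest diameter of an $n$-cell tends to $0$. Put $V_n=\bigcup_{\alpha\in\mathcal A_n}V_\alpha$ and $V_*=\bigcup_nV_n$.

**Energy.** $\mathcal E$ is a resistance form on $V_*$ (see [K2, Chapter 2]). Its trace $\mathcal E_n(u)$ is the least energy of a function that agrees with $u$ on $V_n$. The traces increase to $\mathcal E$, and $\operatorname{Dom}\mathcal E=\{u:\sup_n\mathcal E_n(u)<\infty\}$. Density in $\operatorname{Dom}\mathcal E$ refers to the seminorm $\mathcal E^{1/2}$.

As in [T, §3], the energy splits over cells:
$$
\mathcal E_n=\sum_{\alpha\in\mathcal A_n}\mathcal E_\alpha,\qquad 
\mathcal E_\alpha(u)=\frac12\sum_{x,y\in V_\alpha}c^\alpha_{xy}\,(u(y)-u(x))^2,\qquad c^\alpha_{xy}=c^\alpha_{yx}\ge0 .
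$$
Here $\mathcal E_\alpha(u)$ is the least energy inside $F_\alpha$ given the values on $V_\alpha$. Prescribing more values can only raise a minimum, so
$$
\mathcal E_\alpha(u)\le\sum_{\beta\text{ child of }\alpha}\mathcal E_\beta(u).\tag{1}
$$

A function $h$ is *harmonic* if it minimizes energy given its values on $V_0$. Then $\mathcal E_n(h)=\mathcal E_0(h)$, and $h$ is $\mathcal E_n$-orthogonal to every function vanishing on $V_0$. Hence
$$
\mathcal E_n(h,v)=\mathcal E_0(h,v)\qquad\text{for every }v:V_n\to\mathbb R.\tag{2}
$$
As in [T], harmonic functions are assumed to be continuous on $F$.

**Coordinates.** Let $h_1,\dots,h_d$ span the harmonic functions modulo constants. Put
$$
\psi=(h_1,\dots,h_d):F\to\mathbb R^d,\qquad G_\alpha=\big(\mathcal E_\alpha(h_i,h_j)\big)_{i,j}.
$$
Call $u:F\to\mathbb R$ *piecewise $C^1$* if, for some $k$, it equals $f_\gamma\circ\psi$ on each $k$-cell $F_\gamma$, with $f_\gamma\in C^1(\mathbb R^d)$. Put $\nabla u=(\nabla f_\gamma)\circ\psi$ on $F_\gamma\setminus V_k$.

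If all $f_\gamma$ are affine, $u$ is *piecewise harmonic*, and $\nabla u$ is the step function that [T] calls $\operatorname{Grad}u$. Sections 4 and 5 of [T] introduce two standing assumptions:

- **(WN)** Piecewise harmonic functions are dense in $\operatorname{Dom}\mathcal E$.
- **(HC)** $\psi$ is a homeomorphism onto its image.

We assume them only where stated.

**Theorem A** (Theorems 1, 5, 7 and 8 of [T]).

**(a) Metric.** There is a unique nonatomic Borel measure $\Gamma$ on $F$, with values in the positive semidefinite matrices, such that $\Gamma(F_\alpha)=G_\alpha$ for every cell. Put $\nu=\operatorname{Tr}\Gamma$ and $Z=d\Gamma/d\nu$. The functions $Z_n$, equal to $G_\alpha/\nu(F_\alpha)$ on each $n$-cell of positive measure, converge to $Z$ $\nu$-almost everywhere.

**(b) Energy and gradient.** Every piecewise $C^1$ function $u$ belongs to $\operatorname{Dom}\mathcal E$, and
$$
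\mathcal E(u)=\int_F\langle\nabla u,Z\nabla u\rangle\,d\nu=:\|\nabla u\|_{L^2_Z}^2 .\tag{3}
$$
Under (WN), $\operatorname{Grad}$ extends uniquely to an isometry $\operatorname{Dom}\mathcal E\to L^2_Z$, and $\operatorname{Grad}u=\nabla u$ for all piecewise $C^1$ functions $u$.

**(c) Laplacian.** Let $f\in C^2(\mathbb R^d)$. For every continuous $g\in\operatorname{Dom}\mathcal E$ vanishing on $V_0$,
$$
\mathcal E(f\circ\psi,g)=-\int_F g\,\operatorname{Tr}\big(Z\,(D^2f)\circ\psi\big)\,d\nu .\tag{4}
$$
Suppose continuous functions are dense in $\operatorname{Dom}\mathcal E$, as they are under (WN). Then (4) holds for all $g\in\operatorname{Dom}\mathcal E$ vanishing on $V_0$. That is, $f\circ\psi\in\operatorname{Dom}\Delta_\nu$ and
$$
\Delta_\nu(f\circ\psi)=\operatorname{Tr}\big(Z\,(D^2f)\circ\psi\big).
$$

**(d) Density.** Under (WN) and (HC), the functions $f\circ\psi$ with $f\in C^\infty(\mathbb R^d)$ are dense in $\operatorname{Dom}\mathcal E$, and hence $\mathcal E$-dense in $\operatorname{Dom}\Delta_\nu$.

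*Normalization.* In [T], $\nu$ is built from an energy-orthonormal family, and $\psi$ from the family with boundary values $h_j(v_i)=\delta_{ij}$. Any two spanning families give measures $\nu$ that are bounded by constant multiples of each other. Replacing $\nu$ by such a measure, with $Z=d\Gamma/d\nu$, leaves the theorem unchanged, since (3) and (4) involve only $Z\,d\nu=d\Gamma$.

## 2. Earlier proofs and what is new

The measure $\nu$, the matrix $Z$ and its martingale description are due to Kusuoka [Ku]. Kigami [K1] introduced harmonic coordinates and proved (3) and density on the Sierpiński gasket. The general theorem is Teplyaev's. I know of two routes to it.

1. **Two approximation schemes** [T]. Formula (3) is obtained by approximating $C^1$ functions by piecewise harmonic ones in $C^1$ norm. This requires affine pieces that match at every junction, and their existence is asserted without proof. Formula (4) is then obtained from a second family of energy forms, on quantum graphs, whose convergence rests on (3).

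2. **The general chain rule**, suggested in [T, Remarks 5.6 and 6.4] and developed by Hinz and Teplyaev [HT]. One first realizes $\mathcal E$ as a strongly local regular Dirichlet form. One then applies the chain rule for its energy measures [FOT, Theorem 3.2.2]. The deduction is short, but the cited theorem already contains (3). In [HT], and in [Ke], density is part of the definition of a coordinate system.

The proof below uses only the given graphs. Formulas (3) and (4), and the inequality that handles discontinuous test functions, are three applications of Lemma 2. There are no quantum graphs, no piecewise affine approximation of smooth functions, and no general Dirichlet form theory. No lemma of [T] is used. The proof gives (3), and (4) for continuous $g$, without (WN) or (HC).

The ingredients are classical. Expanding increments to second order and cancelling the linear term is the idea behind Itô's formula. The truncation in Lemma 1 is a simple form of the energy image density argument [BH]. Bessi [Be] also takes the matrix-valued measure as the basic object, in the self-similar case.

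Proposition 5.3 of [T] claims that (HC) implies (WN), which would allow (WN) to be dropped from (d). Its proof concerns uniform approximation, not approximation in energy. The claim is false.

**Theorem B.** There is a space as in §1 that satisfies (HC), and on which every finite-energy function is continuous, but on which piecewise $C^1$ functions are not dense in $\operatorname{Dom}\mathcal E$.

Thus Theorem A is the full theorem under the standing assumptions of [T], and its density clause cannot be proved from (HC) alone. I have not found Theorem B in the literature. It is proved in §4 and plays no part in the proof of Theorem A.

## 3. Proof of Theorem A

Write $\delta u=u(y)-u(x)$. For a cell $F_\gamma$ of level at most $n$, define the edge sum
$$
S_n^\gamma[\Phi]=\frac12\sum_{\alpha\in\mathcal A_n,\ F_\alpha\subset F_\gamma}\ \sum_{x,y\in V_\alpha}c^\alpha_{xy}\,\Phi(x,y).
$$
Write $S_n$ when $F_\gamma=F$. By the symmetry between $x$ and $y$,
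$$
\mathcal E_n(u,v)=S_n[\delta u\,\delta v]=-2S_n[v(x)\,\delta u].\tag{5}
$$

### The measure

**Lemma 1.** Part (a) holds.

*Proof.* Choose a point $x_\alpha$ in each cell. Let $\Gamma_n$ put mass $G_\alpha$ at $x_\alpha$ for each $\alpha\in\mathcal A_n$. By (2), its total mass does not depend on $n$. So a subsequence converges weakly to a positive semidefinite measure $\Gamma$.

Fix $a\in\mathbb R^d$, and put $h=a\cdot\psi$, $m_n=a^T\Gamma_na$ and $m=a^T\Gamma a$. By (1), $m_n(F_\alpha)\ge\mathcal E_\alpha(h)$ for large $n$. Cells are closed, so
$$
m(F_\alpha)\ge\mathcal E_\alpha(h).\tag{6}
$$

Fix $p\in F$ and $\varepsilon>0$. Let $v$ be $h-h(p)$ truncated to $[-\varepsilon,\varepsilon]$, and let $U=\{|h-h(p)|<\varepsilon/2\}$. On every edge $\delta h\,\delta v\ge0$. For large $n$, we have $\delta v=\delta h$ in every $n$-cell that meets $U$. By (2),
$$
m_n(U)\le\mathcal E_n(h,v)=\mathcal E_0(h,v)\le C_h\,\varepsilon .
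$$
Since $U$ is open, $m(\{p\})\le m(U)\le C_h\varepsilon$. Thus $m$ has no atoms.

Cells of one level overlap in finite sets, so
$$
\sum_{\alpha\in\mathcal A_k}m(F_\alpha)=m(F)=\mathcal E_0(h)=\sum_{\alpha\in\mathcal A_k}\mathcal E_\alpha(h).
$$
Hence (6) is an equality. As $a$ is arbitrary, $\Gamma(F_\alpha)=G_\alpha$.

Off the countable set $V_*$, the cells form refining partitions that generate the Borel sets. This gives uniqueness. Positivity gives $\Gamma\ll\nu$, with $Z\ge0$ and $\operatorname{Tr}Z=1$ almost everywhere. Finally, $Z_n$ is the conditional expectation of $Z$ on the $n$-th partition, so $Z_n\to Z$ almost everywhere by martingale convergence. ∎

### Edge sums are Riemann sums

**Lemma 2.** For every continuous $B:F_\gamma\times F_\gamma\to\mathbb R^{d\times d}$,
$$
\lim_{n\to\infty}S_n^\gamma\big[\delta\psi^T B(x,y)\,\delta\psi\big]=\int_{F_\gamma}\operatorname{Tr}\big(Z(x)B(x,x)\big)\,d\nu(x).
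$$

*Proof.* On each $n$-cell $F_\alpha\subset F_\gamma$, replace $B$ by the constant $B_\alpha=B(x_\alpha,x_\alpha)$. The sum and the integral then both equal $\sum_\alpha\operatorname{Tr}(G_\alpha B_\alpha)$.

Let $\omega_n$ be the largest oscillation of $B$, in operator norm, on one of the sets $F_\alpha\times F_\alpha$. Since $S_n[|\delta\psi|^2]=\nu(F)$, the replacement changes the sum and the integral by at most $\omega_n\nu(F)$ each. By uniform continuity, $\omega_n\to0$. ∎

### Proof of (b)

For $x,y\in F_\gamma$, we have
$$
\delta u=A(x,y)\cdot\delta\psi,\qquad A(x,y)=\int_0^1\nabla f_\gamma\big(\psi(x)+t\,\delta\psi\big)\,dt .
$$
Apply Lemma 2 with $B=AA^T$ and sum over the $k$-cells. This gives $\mathcal E_n(u)\to\|\nabla u\|^2_{L^2_Z}$. So $u\in\operatorname{Dom}\mathcal E$, and (3) holds.

Applied to differences, (3) shows that $u\mapsto\nabla u$ is a well-defined linear isometry from the piecewise $C^1$ functions into $L^2_Z$. Under (WN) it extends by continuity to $\operatorname{Dom}\mathcal E$. The extension is determined by its values on piecewise harmonic functions, where it is $\operatorname{Grad}$. ∎

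### Proof of (c)

Let $u=f\circ\psi$. Taylor's formula reads
$$
\delta u=\nabla u(x)\cdot\delta\psi+\tfrac12\,\delta\psi^TH(x,y)\,\delta\psi,\qquad 
H(x,y)=2\int_0^1(1-t)\,D^2f\big(\psi(x)+t\,\delta\psi\big)\,dt .
$$
Multiply by $-2g(x)$ and sum over edges. By (5),
$$
\mathcal E_n(u,g)=\sum_{i=1}^d\mathcal E_n\big(h_i,\ g\cdot(\partial_if\circ\psi)\big)-S_n\big[\delta\psi^T\,g(x)H(x,y)\,\delta\psi\big].
$$
The first sum is zero by (2), because $g$ vanishes on $V_0$. If $g$ is continuous, Lemma 2 with $B=g(x)H(x,y)$ gives (4), since $H(x,x)=D^2f(\psi(x))$.

It remains to treat a general $g\in\operatorname{Dom}\mathcal E$. Such a function is initially defined only on $V_*$, so we must also identify it with an element of $L^2(\nu)$.

First let $g$ be continuous, of finite energy and zero on $V_0$. Then so is $g^2$. Put $q=|\psi|^2/2$ and $M=\max|\psi|$, so that $|\delta q|\le M|\delta\psi|$. By (4), Cauchy–Schwarz, and Lemma 2 with $B=(g(x)+g(y))^2\,\mathrm{Id}$,
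$$
\int g^2d\nu=-\mathcal E(q,g^2)\le M\,\mathcal E(g)^{1/2}\lim_n S_n\big[(g(x)+g(y))^2|\delta\psi|^2\big]^{1/2}=2M\,\mathcal E(g)^{1/2}\|g\|_{L^2(\nu)} .
$$
Thus $\|g\|_{L^2(\nu)}\le2M\,\mathcal E(g)^{1/2}$.

Now suppose continuous functions are dense, and let $g\in\operatorname{Dom}\mathcal E$ vanish on $V_0$. Choose continuous $g_j\to g$ in energy. Subtract from $g_j$ the harmonic function with the same boundary values. By (2), this does not increase $\mathcal E(g-g_j)$, so we may assume $g_j=0$ on $V_0$.

By the inequality just proved, $g_j$ converges in $L^2(\nu)$ to a limit that does not depend on the sequence. This limit is the element of $L^2(\nu)$ that represents $g$. It is consistent with the pointwise values of $g$, since $g_j\to g$ at every point of the resistance completion of $V_*$. Both sides of (4) pass to the limit. ∎

### Proof of (d)

By (HC), regard $F$ as a subset of $\mathbb R^d$. By (WN), it suffices to approximate a function $\varphi$ that is affine on each $k$-cell. We flatten it near the vertices.

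Let $\chi$ be smooth, equal to $1$ near $0$, and supported in the unit ball. Put
$$
\varphi_\varepsilon(x)=\varphi(x)-\sum_{v\in V_k}\chi\Big(\frac{x-v}{\varepsilon}\Big)\big(\varphi(x)-\varphi(v)\big).
$$
Take $\varepsilon$ so small that the balls $B(v,\varepsilon)$ are disjoint and each meets only $k$-cells that contain its center.

Then $\varphi_\varepsilon$ is constant near each $v\in V_k$. Every other point of $F$ has a neighborhood that meets only one $k$-cell. So $\varphi_\varepsilon$ is locally the restriction of a smooth function. By a partition of unity, it is the restriction of a function in $C^\infty(\mathbb R^d)$.

On $F\cap B(v,\varepsilon)$ we have $|\varphi-\varphi(v)|\le C\varepsilon$. Hence $\nabla(\varphi-\varphi_\varepsilon)$ is bounded independently of $\varepsilon$, and it vanishes outside the balls. By (3) and the absence of atoms,
$$
\mathcal E(\varphi-\varphi_\varepsilon)\le C'\sum_{v\in V_k}\nu\big(B(v,\varepsilon)\big)\longrightarrow0 .
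$$
This completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

We suspend an interval in $\mathbb R^3$ by wires in equilibrium, so that affine functions are harmonic. The interval contains a Cantor set of zero length but positive resistance, which smooth functions cannot detect. On an interval alone, this is the mechanism behind the proper regular Dirichlet subspaces of [FFY].

Throughout, $w$ is a finite binary word, $n=|w|$, $\rho=3/2$, and $s>0$ is a small constant. Implied constants do not depend on $w$ or $s$.

**The space.** Let $I=I_\varnothing=[0,1]$ lie on the first coordinate axis. Given $I_w$, of length $(s/4)^n$, let $I_{w0}$ and $I_{w1}$ be its two end intervals of length $(s/4)^{n+1}$. Let $J_w=[a_w,b_w]$ be the gap between them. The resulting Cantor set $K$ has length zero. It carries a probability measure $\mu$ with $\mu(I_w)=2^{-n}$.

Fix a regular tetrahedron with vertices $t_1,\dots,t_4$ and center $0$. Choose points $p_{w,i}$ within distance $s^n$ of $a_w+s^{n-1}t_i$. Put
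$$
T_w=\{p_{w,1},\dots,p_{w,4}\},\qquad N_w=\{a_w,b_w\}\cup T_{w0}\cup T_{w1}.
$$
The *wires of $w$* are the 40 segments joining $N_w$ to $T_w$. They have length $O(s^{n-1})$.

Choose the points $p_{w,i}$ one at a time, each outside the affine hull of any three earlier points. Here $0$, $1$ and all gap endpoints count as earlier. This is possible because countably many planes cannot cover a ball. Any four of these points, at most two of them on the axis, are then affinely independent. So wires meet one another, and meet $I$, only at their endpoints.

Let $F_w$ be the union of $I_w$ and the wires of all words beginning with $w$. It is compact and connected, with diameter $O(s^{n-1})$. Put $F=F_\varnothing$ and $V_0=T_\varnothing$. For $w\ne\varnothing$, the boundary of $F_w$ consists of $T_w$ and the endpoints of $I_w$.

The children of $F_w$ are $F_{w0}$, $F_{w1}$, $J_w$ and the wires of $w$. A segment has its endpoints as boundary and its two halves as children. This is a cell structure as in §1.

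**The conductances.** For $v\in N_w$, we assign a conductance $c_{v,i}$ to the wire $[v,p_{w,i}]$. Let $\Phi_v$ be the pull on $v$ from its gap, or from the wires of the next level:
$$
\Phi_{a_w}=s^ne_1,\qquad\Phi_{b_w}=-s^ne_1,\qquad \Phi_v=\sum_{y\in N_{wj}}c_{y,k}\,(y-v)\quad\text{if }v=p_{wj,k}.
$$
We want the equilibrium condition
$$
\Phi_v+\sum_{i=1}^4c_{v,i}\,(p_{w,i}-v)=0\qquad(v\in N_w).\tag{7}
$$

Let $\beta_{w,i}$ be the barycentric coordinates of $T_w$. They satisfy
$$
\sum_i\beta_{w,i}(v)(p_{w,i}-v)=0,\qquad\sum_i(\nabla\beta_{w,i}\cdot\Phi)(p_{w,i}-v)=\Phi\quad(\Phi\in\mathbb R^3).
$$
So (7) follows from
$$
c_{v,i}=\rho^n\beta_{w,i}(v)-\nabla\beta_{w,i}\cdot\Phi_v .\tag{8}
$$

The set $N_w$ lies within $O(s^n)$ of $a_w$. Hence $\beta_{w,i}(v)=\frac14+O(s)$ on $N_w$, and $|\nabla\beta_{w,i}|=O(s^{1-n})$. Use the norm $\sup\rho^{-n}|c_{v,i}|$. The wires of $wj$ have length $O(s^n)$, so the last term of (8) is an affine function of $c$ whose constant and linear parts both have norm $O(s)$.

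For small $s$, the contraction principle therefore gives a solution with
$$
\rho^n/8\le c_{v,i}\le\rho^n .
$$
Fix such an $s<1/3$.

**The form.** On $I$, define the measure $dr=d\mu+\sum_ws^{-n}\mathbf 1_{J_w}\,dx$. Then $r(J_w)\le4^{-n}$ and $r(I_w)\le3\cdot2^{-n}$. Put
$$
\mathcal E(u)=\int_I\Big(\frac{du}{dr}\Big)^2dr+\sum_{\text{wires }e}c_e\int_0^1u_e'(t)^2\,dt ,
$$
where $u_e$ is $u$ along $e$, parametrized affinely by $[0,1]$. The domain consists of the functions on $F$ that are $r$-absolutely continuous on $I$, are absolutely continuous on each wire, and have $\mathcal E(u)<\infty$.

Any two points of $F_w$ are joined through $I_w$ and at most four wires, each of conductance at least $\rho^n/8$. By Cauchy–Schwarz,
$$
(\operatorname{osc}_{F_w}u)^2\le C\rho^{-n}\mathcal E(u).
$$
For each $n$, the space $F$ consists of the cells $F_w$ with $|w|=n$ and finitely many segments. So the functions with $\mathcal E(u)\le1$ are equicontinuous.

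An energy-Cauchy sequence, normalized at one point, converges uniformly, and its derivatives converge in $L^2$. Hence the domain is complete modulo constants. Truncation does not increase energy.

If $f\in C^1(\mathbb R^3)$, then, because $K$ has length zero,
$$
\frac{df}{dr}=s^n\partial_1f\ \text{ on }J_w,\qquad\frac{df}{dr}=0\quad\mu\text{-a.e.}\tag{9}
$$
Also $\sum_n2^n\rho^ns^{2n-2}<\infty$. So $f$ has finite energy, and in particular arbitrary values can be prescribed on a finite set.

These properties make $\mathcal E$ a resistance form on $F$, and hence on the dense set $V_*$. Finite-energy functions on the $n$-cells glue whenever they agree on $V_n$. So the traces split over cells as in §1.

**(HC) holds.** Let $\ell$ be affine, and let $g\in\operatorname{Dom}\mathcal E$ vanish on $V_0$. By (9),
$$
\mathcal E(\ell,g)=\sum_ws^n\,\partial_1\ell\,\big(g(b_w)-g(a_w)\big)+\sum_{e=[v,p]}c_e\,\big(\ell(p)-\ell(v)\big)\big(g(p)-g(v)\big).
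$$
Since $g$ is bounded and $\sum_n2^n\rho^ns^{n-1}<\infty$, we may regroup the terms by vertices. For $v\in N_w$, the coefficient of $g(v)$ is the inner product of $-\nabla\ell$ with the left side of (7), which is zero.

Thus affine functions are harmonic. As $V_0$ consists of four affinely independent points, they are all the harmonic functions. So (HC) holds.

**Density fails.** Let $u(t)=\mu([0,t])$ on $I$. Set $u=u(a_w)$ on $T_w$, and extend $u$ affinely along the wires. It changes by at most $2^{-n}$ along a wire of $w$, so
$$
\mathcal E(u)\le1+40\sum_{n\ge0}2^n\rho^n4^{-n}<\infty .
$$
We have $du/dr=1$ $\mu$-almost everywhere. By (9), every piecewise $C^1$ function $\varphi$ has $d\varphi/dr=0$ $\mu$-almost everywhere. Hence $\mathcal E(u-\varphi)\ge1$ for all such $\varphi$. ∎

Every cell in this example contains a segment, so $\nu$ has full support. The example therefore also disproves Conjecture 4.8 of [T], that full support of $\nu$ is equivalent to (WN).
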